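\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator*{\CT}{CT}
\DeclareMathOperator{\Res}{Res}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cR}{\mathcal R}
\newcommand{\bc}{\mathbf c}
\newcommand{\bz}{\mathbf z}
\newcommand{\bt}{\mathbf t}
\newcommand{\bh}{\mathbf h}
\newcommand{\ba}{\mathbf a}
\newcommand{\bs}{\mathbf s}
\newcommand{\be}{\mathbf e}
\newcommand{\RR}{\mathbb R}

\begin{document}
\title{A Two-Family Dyson Identity and\\ Selberg Style Integrals with Unequal Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend Dyson's constant term identity to two interacting families of
variables, with exponents $a_i+a_j$ in the first family, $b_r+b_s$ in the
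second, and $-1-a_ib_r$ between them. For every order of the variables the
constant term is an iterated Poisson bracket, and hence an explicit product.
By a Schwarz--Christoffel change of variables we also evaluate the integral of
the same function over every real chamber. This proves a formula found by
Bershadsky and Kutasov in string theory, and gives Selberg and Mehta integrals
in which each variable has its own exponent.
\end{abstract}

{\small \emph{Mathematics Subject Classification}. Primary 05A19, secondary
33C70, 30C20.}

{\small \emph{Key words}. Dyson conjecture, constant term, Laurent series,
Selberg integral, Poisson bracket, Schwarz--Christoffel map}

\section{Introduction}

\subsection{Notation}
We work with variables $\bz=(z_0,\dots,z_n)$ and parameters
$\bc=(c_0,\dots,c_n)$. Each index belongs to exactly one of two families $\cX$
and $\cY$, which may be interlaced in any way. We put
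\begin{align*}
(\alpha_k,\beta_k)&:=\begin{cases}(c_k,-1),&k\in\cX,\\(-1,c_k),&k\in\cY,\end{cases}\\
A_k&:=1+\alpha_0+\dots+\alpha_k,\qquad B_k:=1+\beta_0+\dots+\beta_k,\\
s_{kl}&:=-\alpha_k\beta_l-\alpha_l\beta_k=
\begin{cases}c_k+c_l,&\text{$k,l$ in the same family},\\
-1-c_kc_l,&\text{$k,l$ in different families}.\end{cases}
\end{align*}
For integer parameters, the \emph{two-family Dyson product} is
\[
D(\bz,\bc):=\prod_{0\le k\ne l\le n}(z_k-z_l)^{-\beta_k\alpha_l}
=\pm\prod_{0\le k<l\le n}(z_l-z_k)^{s_{kl}}.
\]
To compute $\CT_{\bz}F$, set $z_0=0$, expand every factor $1/(1-z_k/z_l)$ with
$k<l$ as a geometric series, and take the term free of the $z$'s. We set
$1/c!=0$ for negative integers $c$, and write $\bc-\be_k$ for $\bc$ with $c_k$
lowered by one.

\subsection{Main results}
The following identity was conjectured by Dyson \cite{dyson}, and proved by
Gunson \cite{gunson}, Wilson \cite{wilson} and Good \cite{good}.

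\begin{theorem}[Dyson's identity]\label{t-dyson}
If $a_1,\dots,a_N$ are nonnegative integers, then
\[
\CT_{\mathbf x}\prod_{i\ne j}\Big(1-\frac{x_i}{x_j}\Big)^{a_j}
=\frac{(a_1+\dots+a_N)!}{a_1!\cdots a_N!}.
\]
\end{theorem}

Its equal parameter case follows from an older result of Selberg
\cite{selberg}; see the survey \cite{fw}.

\begin{theorem}[Selberg]\label{t-selberg}
For positive $u,v,\gamma$,
\begin{multline*}
\int_{0<x_1<\dots<x_N<1}\prod_ix_i^{u-1}(1-x_i)^{v-1}
\prod_{i<j}(x_j-x_i)^{2\gamma}\,d\mathbf x\\
=\prod_{j=0}^{N-1}\frac{\Gamma(u+j\gamma)\Gamma(v+j\gamma)\Gamma((j+1)\gamma)}
{\Gamma(u+v+(N+j-1)\gamma)\Gamma(\gamma)}.
\end{multline*}
\end{theorem}

What distinguishes Theorem \ref{t-dyson} is that every variable has its own
parameter. Zeilberger and Bressoud \cite{zb} proved its $q$-analog, and short
proofs were found in \cite{gx,kn}. Lv, Xin and Zhou \cite{lxz} evaluated the
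first layer of nonconstant coefficients. Later work gave an algorithm for any
coefficient \cite{ez}, inserted symmetric functions \cite{klw,hjz}, and treated
products of Morris and Forrester type \cite{knpv}. Here we take up two other
questions. Is Dyson's product a member of a larger family with one parameter
per variable and a closed form for the constant term? Is there a Selberg
integral with Dyson's exponents $a_i+a_j$?

Our main result answers the first question.

\begin{theorem}[Main Theorem]\label{t-main}
Let $c_0,\dots,c_n$ be integers such that $\min(A_n,B_n)=0$. Then
\begin{equation}\label{e-main}
\CT_{\bz}\,z_1\cdots z_n\,D(\bz,\bc)
=\frac{A_n!\,B_n!}{(c_0+1)!\,c_1!\cdots c_n!}
\prod_{\substack{k\in\cX\\k\ge1}}B_{k-1}
\prod_{\substack{k\in\cY\\k\ge1}}(-A_{k-1}).
\end{equation}
\end{theorem}

The function $z_1\cdots z_nD(\bz,\bc)$ is homogeneous of degree $-A_nB_n$, so
there is no constant term unless $A_nB_n=0$. Theorem \ref{t-dyson} is the case
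$\cY=\{0\}$, $c_0=n-1$. When the two families are separated, we get an identity
coupling two Dyson products.

\begin{cor}\label{c-two}
Let $M\ge1$, and let $m,a_1,\dots,a_N,b_1,\dots,b_M$ be nonnegative integers
with $b_1+\dots+b_M=N$. Then, expanding in powers of $y_r/x_i$,
\begin{multline}\label{e-two}
\CT_{\mathbf x,\mathbf y}
\Big(\frac{x_1\cdots x_N}{y_1^{b_1}\cdots y_M^{b_M}}\Big)^{m}\,
\frac{\prod_{i\ne j}(1-x_i/x_j)^{a_j}\prod_{r\ne s}(1-y_r/y_s)^{b_s}}
{\prod_{i,r}(1-y_r/x_i)^{1+a_ib_r}}\\
=\frac{(m+a_1+\dots+a_N)!}{m!\,a_1!\cdots a_N!}\cdot\frac{N!}{b_1!\cdots b_M!}.
\end{multline}
\end{cor}

For the second question, let $n\ge1$, allow complex parameters, and add a point
$z_{n+1}=\infty$ with its own family and parameter. Write $N=|\cX|$ and
$M=|\cY|$, so that $N+M=n+2$, and assume
\begin{equation}\label{e-bal}
\sum_{k\in\cX}c_k=M-2,\qquad\sum_{k\in\cY}c_k=N-2.
\end{equation}
We consider
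\[
I(\bc):=\int_{0=z_0<z_1<\dots<z_n=1}\ \prod_{0\le k<l\le n}(z_l-z_k)^{s_{kl}}
\,dz_1\cdots dz_{n-1}.
\]
Where it diverges, the integral is defined by continuation in the exponents
$s_{kl}$. By Lemma \ref{l-def} this gives a meromorphic function on the space
\eqref{e-bal}, invariant under cyclic rotation of the $n+2$ indices.

\begin{theorem}\label{t-int}
Assume \eqref{e-bal}.
\begin{itemize}
\item[\bf(i)] Suppose that the indices in $\cX$ are cyclically consecutive. List
the parameters in cyclic order as $a_1,\dots,a_N$ (for $\cX$) followed by
$b_1,\dots,b_M$ (for $\cY$). Then
\begin{equation}\label{e-int}
I(\bc)=\frac{\displaystyle
\prod_{i=1}^{N-1}\frac{-\pi}{\sin\pi(a_1+\dots+a_i)}
\prod_{r=1}^{M-1}\frac{-\pi}{\sin\pi(b_1+\dots+b_r)}}
{\prod_{i=1}^N\Gamma(1+a_i)\prod_{r=1}^M\Gamma(1+b_r)}.
\end{equation}
\item[\bf(ii)] For every other arrangement of the two families, $I(\bc)$
vanishes identically.
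\end{itemize}
\end{theorem}

The case $M=3$ and a limit of it give two convergent integrals. For positive
$a_1,\dots,a_N$ with $a_1+\dots+a_N=1$, put
\[
K(\ba):=\prod_{i=1}^N\frac1{\Gamma(1+a_i)}
\prod_{i=1}^{N-1}\frac{\pi}{\sin\pi(a_1+\dots+a_i)}.
\]

\begin{cor}[Selberg style integral]\label{c-selberg}
For such $\ba$ and for $u,v>0$,
\begin{multline*}
\int_{0<x_1<\dots<x_N<1}\prod_ix_i^{ua_i-1}(1-x_i)^{va_i-1}
\prod_{i<j}(x_j-x_i)^{a_i+a_j}\,d\mathbf x\\
=\frac{\Gamma(u)\Gamma(v)}{\Gamma(u+v+N-1)}\,K(\ba).
\end{multline*}
\end{cor}

\begin{cor}[Mehta style integral]\label{c-mehta}
For such $\ba$,
\[
\int_{x_1<\dots<x_N}e^{-(a_1x_1^2+\dots+a_Nx_N^2)/2}
\prod_{i<j}(x_j-x_i)^{a_i+a_j}\,d\mathbf x=\sqrt{2\pi}\,K(\ba).
\]
\end{cor}

The closest earlier work is in physics, and the exponents $s_{kl}$ come from
there. The integral $I(\bc)$ is the Koba--Nielsen amplitude \cite{koba} for open
strings in two dimensions, and the statement of Theorem \ref{t-int} is due to
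Bershadsky and Kutasov. They announced it in \cite[Equations (5)--(8)]{bk1}, and
derived it in \cite{bk2} by a conformal field theory argument with BRST
operators. Our proof is different, and we know of no earlier mathematical
proof. The Poisson bracket behind \eqref{e-main} has the same origin: Klebanov
and Polyakov \cite{kp} and Witten \cite{witten} found that the discrete states
of this theory form an algebra of area-preserving vector fields; see also
\cite{lz}. We have not found Theorem \ref{t-main}, or a connection between
these amplitudes and Dyson's identity, in the literature.

The proof of Theorem \ref{t-main} follows the principle of \cite{gx,lxz} that
one should first understand negative parameters. We show that one negative
parameter makes $D(\bz,\bc)$ a sum of partial derivatives, so that its residue
vanishes for all orders of the variables at once. Good's recursion and one
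partial fraction step then match the Leibniz rule for the Poisson bracket. For
Theorem \ref{t-int} we take the periods of $\prod_k(z-z_k)^{\beta_k}dz$ as new
variables. The chamber becomes a polyhedral cone, and the integrand becomes a
product of powers of sums of neighboring coordinates. Residues were used as
variables in Anderson's proof of Theorem \ref{t-selberg} \cite{anderson}, and
periods are standard coordinates on spaces of polygons \cite{bg,thurston}.

Section 2 states two main lemmas and deduces from them Theorem \ref{t-main},
Theorem \ref{t-int}(i) and the corollaries. Section 3 collects basic facts on
residues and on the continuation of integrals. The main lemmas are proved in
Sections 4 and 5, and Theorem \ref{t-int}(ii) in Section 6.

\section{The main lemmas and their consequences}

We begin with a degree count. For a set $J$ of indices let
$A_J=1+\sum_{k\in J}\alpha_k$ and $B_J=1+\sum_{k\in J}\beta_k$. Since
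$\alpha_k\beta_k=-\alpha_k-\beta_k-1$ for every $k$,
\begin{equation}\label{e-deg}
\sum_{\substack{k<l\\k,l\in J}}s_{kl}
=-(A_J-1)(B_J-1)+\sum_{k\in J}\alpha_k\beta_k=1-|J|-A_JB_J.
\end{equation}
Let $R(\bc)$ denote the left-hand side of \eqref{e-main}.

\begin{lem}[Main Lemma 1]\label{l-main1}
Let $n\ge1$ and let $c_0,\dots,c_n$ be integers with $A_n,B_n\ge0$. If some
$c_j$ is negative, then $R(\bc)=0$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{t-main}]
Give $\mathbb Q[X,Y]$ the Poisson bracket
$\{f,g\}=\partial_Xf\,\partial_Yg-\partial_Yf\,\partial_Xg$. Put
\[
f_k=\frac{X^{c_k+1}}{(c_k+1)!}\quad(k\in\cX),\qquad
f_k=\frac{Y^{c_k+1}}{(c_k+1)!}\quad(k\in\cY).
\]
The operator $\{f_k,\cdot\}$ is $(X^{c_k}/c_k!)\,\partial_Y$ in the first case
and $-(Y^{c_k}/c_k!)\,\partial_X$ in the second. Therefore the right-hand side
$P(\bc)$ of \eqref{e-main} is determined by
\begin{equation}\label{e-bracket}
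\{f_n,\{\dots,\{f_2,\{f_1,f_0\}\}\dots\}\}
=P(\bc)\,\frac{X^{A_n}Y^{B_n}}{A_n!\,B_n!}.
\end{equation}
We prove $R=P$ by induction on $n$ and, for fixed $n$, on $A_n+B_n$. For $n=0$
both are $1$. If $n\ge1$ and some $c_j<0$, then $R=0$ by Main Lemma 1, and $P=0$
because $f_j$ is constant. So let $n\ge1$ and all $c_k\ge0$. By definition,
\begin{equation}\label{e-lower}
\frac{D(\bz,\bc-\be_k)}{D(\bz,\bc)}=
\begin{cases}\prod_{l\ne k}(z_l-z_k)^{\beta_l},&k\in\cX,\\
\prod_{l\ne k}(z_k-z_l)^{\alpha_l},&k\in\cY.\end{cases}
\end{equation}

\emph{Case 1: $A_n>0$ and $B_n=0$.} The rational function
$\prod_l(z-z_l)^{\beta_l}$ is asymptotic to $1/z$ at infinity. Its poles are
simple and lie at the $z_k$ with $k\in\cX$. For such $k$ we have
$\sum_{l\ne k}\beta_l=0$, so the residue at $z_k$ is the ratio \eqref{e-lower}.
The residues add up to $1$, whence
\[
R(\bc)=\sum_{k\in\cX}R(\bc-\be_k).
\]
Since $\partial_X$ is a derivation of the bracket, applying it to
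\eqref{e-bracket} gives the same recursion for $P$. Each term on the right has
$A_n$ lowered by one.

\emph{Case 2: $A_n=0$ and $B_n>0$.} The same argument, with
$\prod_l(z-z_l)^{\alpha_l}$ and $\partial_Y$, gives
$R(\bc)=\sum_{k\in\cY}R(\bc-\be_k)$ and the same recursion for $P$.

\emph{Case 3: $A_n=B_n=0$.} Then $c_0+\dots+c_n=n-1$, so $c_j=0$ for some
$j\ge1$. Let $\bz',\bc'$ be obtained by deleting the index $j$. If $j\in\cX$,
then
\[
D(\bz,\bc)=D(\bz',\bc')\prod_{l\ne j}(z_j-z_l)^{\alpha_l}.
\]
By partial fractions and \eqref{e-lower}, this is a polynomial in $z_j$ plus
\[
\sum_{k\in\cY}\frac{D(\bz',\bc'-\be_k)}{z_j-z_k}.
\]
The coefficient of $z_j^{-1}$ in the expansion of $1/(z_j-z_k)$ is $1$ for $k<j$
and $0$ for $k>j$. Hence
\[
R(\bc)=\sum_{k\in\cY,\ k<j}R(\bc'-\be_k).
\]
On the other side $\{f_j,\cdot\}=\partial_Y$. Applying the Leibniz rule to the
bracket of $f_0,\dots,f_{j-1}$ gives the same recursion for $P$. If $j\in\cY$,
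then $D(\bz,\bc)=D(\bz',\bc')\prod_{l\ne j}(z_l-z_j)^{\beta_l}$ and
$\{f_j,\cdot\}=-\partial_X$. In the same way we get
\[
R(\bc)=-\sum_{k\in\cX,\ k<j}R(\bc'-\be_k)
\]
and the same recursion for $P$. All terms on the right have one variable fewer,
and their final values of $A$ and $B$ are still $0$. This completes the
induction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-two}]
Take $\bz=(z_0,y_1,\dots,y_M,x_1,\dots,x_N)$. Put the $y$'s in $\cY$ with
parameters $b_r$, the $x$'s in $\cX$ with parameters $a_i$, and $0$ in $\cX$ with
$c_0=m+M-1$. At $z_0=0$, the function $z_1\cdots z_nD(\bz,\bc)$ is $(-1)^M$
times the function in \eqref{e-two}. We have $A_n=m+\sum a_i$ and $B_n=0$. The
two products in \eqref{e-main} are $N!$ and $(-1)^M(m+M)!/m!$.
\end{proof}

We turn to the integral. Let $t_j=z_j-z_{j-1}$ for $1\le j\le n$, and let
$\Delta$ be the simplex $t_1+\dots+t_n=1$ in $\RR_{>0}^n$. Thus $I(\bc)$ is an
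integral over $\Delta$. Assume that
\begin{equation}\label{e-range}
n+1\in\cY,\qquad c_k<0\ \text{ for }k\in\cY\setminus\{n+1\},\qquad
\sum_{k\in\cY\setminus\{n+1\}}c_k>-1.
\end{equation}
For $0\le k\le n$ put $\gamma_k=-\beta_k\in(0,1]$ and $\theta_k=\pi\gamma_k$,
and let
\[
\kappa=\gamma_0+\dots+\gamma_n-1=c_{n+1}+1>0,\qquad
p_k=\prod_{\substack{0\le l\le n\\l\ne k}}|z_l-z_k|^{-\gamma_l}\quad(k\in\cX).
\]
Call $j\in\{1,\dots,n\}$ a \emph{$\cY$-gap} if both $j-1$ and $j$ lie in $\cY$.
For $\bh\in\RR^n$ set $h_0=h_{n+1}=0$, and for each $\cY$-gap define
\begin{equation}\label{e-ell}
\ell_j(\bh)=\frac{h_{j-1}-h_j\cos\theta_{j-1}}{\sin\theta_{j-1}}
+\frac{h_{j+1}-h_j\cos\theta_j}{\sin\theta_j}.
\end{equation}
Let $C$ be the convex cone of all $\bh\in\RR_{>0}^n$ with $\ell_j(\bh)>0$ for
every $\cY$-gap $j$.

\begin{lem}[Main Lemma 2]\label{l-main2}
Under \eqref{e-range} there is a diffeomorphism $\bt\mapsto\bh$ from
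$\RR_{>0}^n$ onto $C$, homogeneous of degree $-\kappa$, such that
$h_k+h_{k+1}=p_k$ for all $k\in\cX$, and
\begin{equation}\label{e-jac}
\det\Big(\frac{\partial h_j}{\partial t_k}\Big)
=(-1)^n\frac{\Gamma(\kappa+1)}{\Gamma(\gamma_0)\cdots\Gamma(\gamma_n)}
\prod_{k<l}(z_l-z_k)^{-\gamma_k-\gamma_l}.
\end{equation}
\end{lem}

We have $s_{kl}=(\alpha_k+1)\gamma_l+(\alpha_l+1)\gamma_k-\gamma_k-\gamma_l$, and
$\alpha_k+1=0$ for $k\in\cY$. So for arbitrary values of the $c_k$ with
$k\in\cX$, Main Lemma 2 gives
\begin{equation}\label{e-key}
\prod_{k<l}(z_l-z_k)^{s_{kl}}\,d\bt
=\frac{\Gamma(\gamma_0)\cdots\Gamma(\gamma_n)}{\Gamma(\kappa+1)}
\prod_{k\in\cX}(h_k+h_{k+1})^{-c_k-1}\,d\bh.
\end{equation}
We also need polar coordinates. If $G\ge0$ and $\varphi>0$ are homogeneous of
degrees $-n$ and $-\kappa$, and $\psi\ge0$, then
\begin{equation}\label{e-polar}
\int_{\RR_{>0}^n}G\,\psi(\varphi)\,d\bt
=\frac1\kappa\int_0^\infty\psi(r)\frac{dr}r\ \int_\Delta G.
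\end{equation}

\begin{proof}[Proof of Theorem \ref{t-int}(i)]
After a rotation, $(c_0,\dots,c_{n+1})=(a_1,\dots,a_N,b_1,\dots,b_M)$. Put
$S_i=a_1+\dots+a_i$. Both sides of \eqref{e-int} are meromorphic. So we may
assume that the parameters are real, that \eqref{e-range} holds, and that
$-1<S_i<0$ for $i<N$. All integrands below are positive, so the computation
also proves convergence.

Let $e=N$ if $M\ge2$, and $e=N-1$ if $M=1$. By \eqref{e-bal}, both sides of
\eqref{e-key} are invariant under scaling. Taking $\varphi=h_e$ in
\eqref{e-polar}, we obtain
\begin{equation}\label{e-slice}
I(\bc)=\frac{\prod_{r<M}\Gamma(-b_r)}{\Gamma(1+b_M)}
\int_{C\cap\{h_e=1\}}\prod_{i=1}^N(h_{i-1}+h_i)^{-a_i-1}\prod_{j\ne e}dh_j.
\end{equation}
The variables $h_1,\dots,h_{e-1}$ range freely over $\RR_{>0}$. We integrate
them in this order, using
\[
\int_0^\infty h_i^{-S_i-1}(h_i+h_{i+1})^{-a_{i+1}-1}dh_i
=\frac{\Gamma(-S_i)\Gamma(1+S_{i+1})}{\Gamma(1+a_{i+1})}\,h_{i+1}^{-S_{i+1}-1}.
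\]
By the reflection formula, their total contribution is
\begin{equation}\label{e-xpart}
\frac{\Gamma(1+S_e)}{\prod_{i\le e}\Gamma(1+a_i)}
\prod_{i<e}\frac{-\pi}{\sin\pi S_i}.
\end{equation}
If $M=1$, no variable remains and $1+a_N=-S_{N-1}$. Multiplying \eqref{e-xpart}
by $\Gamma(-S_{N-1})/\Gamma(1+a_N)=1$ gives \eqref{e-int}.

If $M\ge2$, we still need the volume of the range of $h_{N+1},\dots,h_n$. Put
$\Theta_r=-\pi(b_1+\dots+b_r)$ and $\ell_{n+1}=h_n/\sin\theta_n$. The linear
equations \eqref{e-ell} are solved by
\[
h_{N+r}=\sum_{s=r+1}^{M-1}\ell_{N+s}\sin(\Theta_s-\Theta_r),
\qquad0\le r\le M-2.
\]
All these sines are positive. Hence the conditions on $h_N,\dots,h_n$ say
exactly that $\ell_{N+1},\dots,\ell_{n+1}>0$. The substitution is triangular,
with determinant $\prod_{r<M}\sin(-\pi b_r)$, and
$h_N=\sum_s\ell_{N+s}\sin\Theta_s$. So the slice $h_N=1$ is a simplex of volume
\[
\frac1{(M-2)!}\prod_{r<M}\frac{\sin(-\pi b_r)}{\sin\Theta_r}.
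\]
Insert this and \eqref{e-xpart} in \eqref{e-slice}. Since
$\Gamma(1+S_N)=(M-2)!$ and $\Gamma(-b)\sin(-\pi b)=\pi/\Gamma(1+b)$, the result
is \eqref{e-int}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-selberg}]
Let the family $\cY$ consist of the points $1,\infty,0$, with parameters
$b_1=-v$, $b_2=u+v+N-2$ and $b_3=-u$. The integral converges, and
$\sin\pi(b_1+b_2)=(-1)^N\sin\pi u$. Now apply \eqref{e-int} and the reflection
formula.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-mehta}]
In Corollary \ref{c-selberg} put $v=u$ and $x_i=\frac12+\xi_i/\sqrt{8u}$. This
gives
\[
\int\prod_i\Big(1-\frac{\xi_i^2}{2u}\Big)^{ua_i-1}
\prod_{i<j}(\xi_j-\xi_i)^{a_i+a_j}\,d\xi
=\frac{4^{u-N}(8u)^{N-1/2}\,\Gamma(u)^2}{\Gamma(2u+N-1)}\,K(\ba),
\]
where $-\sqrt{2u}<\xi_1<\dots<\xi_N<\sqrt{2u}$. Let $u\to\infty$. By Stirling's
formula the right-hand side tends to $\sqrt{2\pi}\,K(\ba)$. On the left, the
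$i$th factor of the first product is at most $e^{-a_i\xi_i^2/4}$ once
$ua_i\ge2$, so dominated convergence applies.
\end{proof}

\section{Residues, continuation of integrals and basic lemmas}

Let $\cR_n$ be the $\mathbb Q$-algebra generated by the $(z_l-z_k)^{\pm1}$ with
$0\le k<l\le n$. Write $\partial_k=\partial/\partial z_k$ and
$V_n=\cR_n/\sum_k\partial_k\cR_n$. Let $w=(w_0,\dots,w_n)$ be an ordering of the
indices. For $F\in\cR_n$, set $z_{w_0}=0$ and expand $F$ in the region
$|z_{w_1}|\ll\dots\ll|z_{w_n}|$. We denote by $\Res_wF$ the coefficient of
$(z_{w_1}\cdots z_{w_n})^{-1}$. Thus $R(\bc)=\Res_{(0,1,\dots,n)}D(\bz,\bc)$.

Since $\sum_k\partial_k=0$ on $\cR_n$, each $\Res_w$ kills $\partial_k\cR_n$ for
every $k$, including $k=w_0$. So it is a linear functional on $V_n$. The next
lemma is a standard fact about the braid arrangement (see \cite{bv}); we include
the short proof.

\begin{lem}\label{l-span}
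Fix an index $j$. The $n!$ functionals $\Res_w$ with $w_0=j$ form a basis of the
dual of $V_n$.
\end{lem}

\begin{proof}
By partial fractions in $z_n$, every element of $\cR_n$ is congruent modulo
$\partial_n\cR_n$ to a sum $\sum_{l<n}F_l/(z_n-z_l)$ with $F_l\in\cR_{n-1}$.
Suppose that $F_l=\partial_iG$ with $G\in\cR_{n-1}$. Then $F_l/(z_n-z_l)$ is the
image of $G/(z_n-z_l)$ under $\partial_i$ if $i\ne l$, and under
$\partial_l+\partial_n$ if $i=l$. Hence $\dim V_n\le n\dim V_{n-1}$, and so
$\dim V_n\le n!$.

Now let $w_0=w_0'=j$. Taking the residues one at a time shows that
$\Res_w\prod_{k=1}^n(z_{w'_k}-z_{w'_{k-1}})^{-1}$ is $1$ if $w=w'$ and $0$
otherwise. So the $n!$ functionals are linearly independent.
\end{proof}

For a nonzero polynomial $f$ in $t_1,\dots,t_d$ and $v\in\mathbb Z^d$, let
$v(f)$ be the minimum of $\langle v,\mu\rangle$ over the exponent vectors $\mu$
of $f$. We extend $v$ additively to products of powers of polynomials. We use
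the following result of Berkesch, Forsg{\aa}rd and Passare
\cite[Section 2]{bfp}, stated here in homogeneous coordinates.

\begin{lem}\label{l-em}
Let $f_1,\dots,f_p$ be nonzero homogeneous polynomials with nonnegative
coefficients, among them $t_1,\dots,t_d$ and $t_1+\dots+t_d$. Let $v$ run over
the primitive inner normals to the facets of the Newton polytope of
$f_1\cdots f_p$, normalized modulo $(1,\dots,1)$ by $\min_jv_j=0$. Put
\[
L_v(\bs)=v_1+\dots+v_d+\sum_is_i\,v(f_i).
\]
The integral of $\prod_if_i^{s_i}$ over the simplex $t_j>0$, $\sum t_j=1$
converges absolutely if and only if $\operatorname{Re}L_v(\bs)>0$ for all $v$.
In that domain it equals $E(\bs)\prod_v\Gamma(L_v(\bs))$, where $E$ is an entire
function.
\end{lem}

The criterion for convergence holds with no restriction on the signs of the
$\operatorname{Re}s_i$, because each $f_i$ lies between two constant multiples
of its largest monomial.

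\begin{lem}\label{l-def}
The integral $I(\bc)$ is a well-defined meromorphic function on the space
\eqref{e-bal}, and is invariant under cyclic rotation of $0,1,\dots,n+1$.
\end{lem}

\begin{proof}
First regard the $s_{kl}$ with $0\le k<l\le n$ as independent, and apply Lemma
\ref{l-em} to the polynomials $z_l-z_k=t_{k+1}+\dots+t_l$. The Newton polytope
of their product is the associahedron \cite[Section 8.2]{postnikov}. Its facets
correspond to the intervals $J\subset\{0,\dots,n\}$ with $2\le|J|\le n$, and the
corresponding form is $L_J=|J|-1+\sum_{k<l\in J}s_{kl}$. For our exponents,
$L_J=-A_JB_J$ by \eqref{e-deg}.

On the space \eqref{e-bal}, $A_J$ depends only on the parameters of $\cX$. It is
constant only when $J\cap\cX=\varnothing$ or $\cX\subseteq J$, and it then has
the nonzero value $1-|J|$ or $n+1-|J|$ respectively. The same holds for $B_J$
and $\cY$. Thus $L_J$ is constant only for $J=\cX$ or $J=\cY$, and in these
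cases it is positive. So no polar hyperplane contains the space \eqref{e-bal}.

For independent exponents, define $s_{k,n+1}$ by $\sum_{l\ne k}s_{kl}=-2$. A
M\"obius change of variables shows that the integral is cyclically invariant
where it converges \cite{koba}, and the invariance passes to the continuation.
Condition \eqref{e-bal} says that
$\sum_{k=0}^{n+1}\alpha_k=\sum_{k=0}^{n+1}\beta_k=-2$. Hence our exponents do
satisfy $\sum_{l\ne k}s_{kl}=2(\alpha_k+\beta_k+\alpha_k\beta_k)=-2$.
\end{proof}

\section{Proof of Main Lemma 1}

Let $c_j<0$. By Lemma \ref{l-span} it is enough to show that
$\Res_wD(\bz,\bc)=0$ for every ordering $w$ that begins with $j$. Neither $D$ nor
$A_n$ nor $B_n$ depends on the order of the indices. After relabeling, we must
therefore show that $R(\bc)=0$ when $c_0<0$.

Suppose that $R(\bc)\ne0$. For $i<l$, the factor $(z_l-z_i)^{s_{il}}$ expands as
$z_l^{s_{il}}$ times a power series in $z_i/z_l$. So, by \eqref{e-deg}, every
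monomial in the expansion of $D$ has total degree at least
\[
\sum_{0\le i<l\le k}s_{il}=-k-A_kB_k
\]
in $z_1,\dots,z_k$. The monomial $(z_1\cdots z_n)^{-1}$ has degree $-k$ in these
variables. Consequently
\begin{equation}\label{e-quadrant}
A_kB_k\ge0\qquad\text{for }1\le k\le n.
\end{equation}

The pair $(A_0,B_0)$ is $(c_0+1,0)$ or $(0,c_0+1)$, so both entries are
nonpositive. Assume that $A_{k-1},B_{k-1}\le0$. One of $\alpha_k,\beta_k$ equals
$-1$, so one of $A_k,B_k$ is negative. By \eqref{e-quadrant} the other is
nonpositive. By induction one of $A_n,B_n$ is negative, contrary to the
hypothesis. \qed

\section{The periods and the proof of Main Lemma 2}

For the moment let $\gamma_0,\dots,\gamma_n$ be any positive numbers with
$\kappa=\sum\gamma_k-1>0$, and let $z_0<\dots<z_n$. Put $z_{-1}=-\infty$ and
$z_{n+1}=+\infty$. For $0\le j\le n+1$ define, with principal branches,
\[
\omega_j(z)=\prod_{0\le k<j}(z-z_k)^{-\gamma_k}
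\prod_{j\le k\le n}(z_k-z)^{-\gamma_k},\qquad
h_j=\frac1{2\pi i}\int_{\sigma-i\infty}^{\sigma+i\infty}\omega_j(z)\,dz,
\]
where $z_{j-1}<\sigma<z_j$. The integral does not depend on $\sigma$. It is a
function of $\bt$, homogeneous of degree $-\kappa$. Letting
$\sigma\to\mp\infty$ shows that $h_0=h_{n+1}=0$.

The second part of the next lemma is a form of Varchenko's determinant formula
\cite{varchenko}.

\begin{lem}\label{l-period}
For $1\le j\le n$ there is a constant $C_j>0$ such that
\begin{equation}\label{e-bounds}
C_j(t_1+\dots+t_n)^{-\kappa}\le h_j\le C_j\,t_j^{-\kappa}.
\end{equation}
Moreover, \eqref{e-jac} holds.
\end{lem}

\begin{proof}
Let $\gamma'=\sum_{k<j}\gamma_k$ and $\gamma''=\sum_{k\ge j}\gamma_k$. By
Dirichlet's integral, $\prod_{k<j}(z-z_k)^{-\gamma_k}$ is the expectation of
$(z-Z')^{-\gamma'}$, where $Z'$ is a convex combination of $z_0,\dots,z_{j-1}$
whose weights have the Dirichlet distribution with parameters
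$\gamma_0,\dots,\gamma_{j-1}$. Define $Z''$ from $z_j,\dots,z_n$ in the same way,
independently of $Z'$. Cauchy's beta integral gives
\begin{equation}\label{e-cauchy}
h_j=\frac{\Gamma(\kappa)}{\Gamma(\gamma')\Gamma(\gamma'')}\,
\mathbb E\,(Z''-Z')^{-\kappa},
\end{equation}
and \eqref{e-bounds} follows.

Let $\mathbf v_k=\partial_k\bh\in\RR^n$. Translation invariance, and
differentiation under the integral sign, give
\[
\mathbf v_0+\dots+\mathbf v_n=0,\qquad
\partial_l\mathbf v_k=\frac{\gamma_l\mathbf v_k-\gamma_k\mathbf v_l}{z_k-z_l}
\quad(k\ne l).
\]
For any $l$, the determinant $W$ in \eqref{e-jac} is, up to sign, the determinant
of the vectors $\mathbf v_k$ with $k\ne l$. Differentiating it column by column,
we find
\[
\partial_lW=\sum_{k\ne l}\frac{\gamma_k+\gamma_l}{z_k-z_l}\,W.
\]
Thus $W=W_0(\gamma_0,\dots,\gamma_n)\prod_{k<l}(z_l-z_k)^{-\gamma_k-\gamma_l}$.

The constant $W_0$ is analytic in the $\gamma_k$, so to find it we may assume
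that all $\gamma_k>1$. Let $t_1\to0$. The functions $h_2,\dots,h_n$ are smooth up
to $t_1=0$. There they become the functions attached to the points
$z_1,\dots,z_n$ with exponents $\gamma_0+\gamma_1,\gamma_2,\dots,\gamma_n$. Also
\[
h_1=\frac{t_1^{1-\gamma_0-\gamma_1}}{2\pi i}
\int_{\operatorname{Re}\zeta=1/2}\zeta^{-\gamma_0}(1-\zeta)^{-\gamma_1}
\prod_{k\ge2}\big(z_k-z_1+t_1(1-\zeta)\big)^{-\gamma_k}\,d\zeta.
\]
Since $\gamma_0+\gamma_1>2$, this integral is continuously differentiable up to
$t_1=0$. Hence $\partial h_1/\partial t_k=O(t_1^{1-\gamma_0-\gamma_1})$ for
$k\ge2$, while
\[
\frac{\partial h_1}{\partial t_1}\sim
-\frac{\Gamma(\gamma_0+\gamma_1)}{\Gamma(\gamma_0)\Gamma(\gamma_1)}\,
t_1^{-\gamma_0-\gamma_1}\prod_{k\ge2}(z_k-z_1)^{-\gamma_k}.
\]
Expanding $W$ along its first row gives
\[
W_0(\gamma_0,\dots,\gamma_n)=
-\frac{\Gamma(\gamma_0+\gamma_1)}{\Gamma(\gamma_0)\Gamma(\gamma_1)}\,
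W_0(\gamma_0+\gamma_1,\gamma_2,\dots,\gamma_n),
\]
with $W_0=1$ for a single point. Induction on $n$ yields \eqref{e-jac}.
\end{proof}

\begin{proof}[Proof of Main Lemma 2]
Assume \eqref{e-range}. If $k\in\cX$, then $\gamma_k=1$ and
$\omega_{k+1}=-\omega_k$. This function has a simple pole at $z_k$ with residue
$p_k$. Moving the contour across the pole gives $h_k+h_{k+1}=p_k$.

Next we show that $\bh\in C$. In the upper half-plane
$\omega_j=e^{i\phi_j}\omega_{n+1}$, where $\phi_j=\theta_j+\dots+\theta_n$.
Consider the Schwarz--Christoffel map
\[
\Psi(z)=\frac1\pi\int_z^\infty\omega_{n+1}(\zeta)\,d\zeta.
\]
By conjugation symmetry, $h_j=\operatorname{Im}(e^{i\phi_j}\Psi(\sigma))$ for
$z_{j-1}<\sigma<z_j$. If $k\in\cY$, then $\gamma_k<1$ and $\Psi$ is continuous at
$z_k$. So for a $\cY$-gap $j$ we may write
\[
e^{i\phi_j}\Psi(z_{j-1})=\xi+ih_j,\qquad e^{i\phi_j}\Psi(z_j)=\xi'+ih_j
\]
with real $\xi,\xi'$, and then
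\[
h_{j-1}=\xi\sin\theta_{j-1}+h_j\cos\theta_{j-1},\qquad
h_{j+1}=-\xi'\sin\theta_j+h_j\cos\theta_j.
\]
Therefore
\begin{equation}\label{e-length}
\ell_j(\bh)=\xi-\xi'=\frac1\pi\int_{z_{j-1}}^{z_j}\omega_j(z)\,dz>0.
\end{equation}
Together with Lemma \ref{l-period}, this shows that $\bt\mapsto\bh$ is a local
diffeomorphism from $\RR_{>0}^n$ to $C$.

We claim that the map is proper. Take a sequence of points $\bt$ whose images
converge to a point of $C$. Write $\bt=\rho\hat\bt$ with $\hat\bt\in\Delta$, and
pass to a subsequence along which $\hat\bt$ converges. Some coordinate of
$\hat\bt$ has a positive limit. Applying \eqref{e-bounds} to that coordinate
shows that $\rho$ stays between two positive constants. So we may assume that
$\bt$ converges, and we must show that no $t_j$ tends to $0$.

Suppose that $t_j\to0$. If one of $j-1,j$ lies in $\cX$, call it $k$. Then
$p_k\to\infty$, which is impossible since $p_k=h_k+h_{k+1}$. Hence only
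$\cY$-gaps can shrink, and each $z_k$ with $k\in\cX$ stays away from all other
points. Let $\eta<1$ be the sum of the $\gamma_k$ with
$k\in\cY\setminus\{n+1\}$. On the interval $(z_{j-1},z_j)$ we then have
\[
\omega_j(z)=O\big(\min(z-z_{j-1},\,z_j-z)^{-\eta}\big).
\]
By \eqref{e-length}, $\ell_j(\bh)=O(t_j^{1-\eta})\to0$. This contradicts
convergence to a point of $C$, and proves the claim.

A proper local diffeomorphism between connected manifolds is a covering map. As
$C$ is convex, the map is a diffeomorphism.
\end{proof}

\section{Proof of the vanishing of the integral}

We keep the assumption \eqref{e-range}. Let $\{k,k+1,\dots,l\}$ be a maximal
interval in $\cY\cap\{0,\dots,n\}$. The variables $h_{k+1},\dots,h_l$ do not
occur in the product on the right-hand side of \eqref{e-key}. For $H,H'\ge0$, let
$\Pi(H,H')$ be the set of all $(h_{k+1},\dots,h_l)$ with
\[
h_j\ge0\quad\text{and}\quad\ell_j(\bh)\ge0\qquad(k<j\le l),
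\]
where $h_k=H$ and $h_{l+1}=H'$.

\begin{lem}\label{l-poly}
The set $\Pi(H,H')$ is bounded, and its volume is a polynomial in $H$ and $H'$.
\end{lem}

\begin{proof}
Since $\theta_k+\dots+\theta_l<\pi$, there is an $\varepsilon>0$ such that
$g_j=\sin(\varepsilon+\theta_k+\dots+\theta_{j-1})$ is positive for
$k\le j\le l+1$. We have $\ell_j(\mathbf g)=0$ for $k<j\le l$. So in terms of
$w_j=h_j/g_j$ the defining inequalities read
\[
0\le w_j\le\lambda_jw_{j-1}+(1-\lambda_j)w_{j+1},
\]
with constants $0<\lambda_j<1$. By the maximum principle
$w_j\le\max(w_k,w_{l+1})$, so $\Pi(H,H')$ is bounded.

Given a point of $\Pi(H,H')$, choose $\tau_j\in[0,1]$ with
\[
w_j=\tau_j\big(\lambda_jw_{j-1}+(1-\lambda_j)w_{j+1}\big)\qquad(k<j\le l).
\]
Fix these $\tau_j$. By the maximum principle again, this linear system has a
unique solution for any given end values, and the solution is nonnegative when
the end values are. Splitting the end values as $(H,0)+(0,H')$ shows that
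\[
\Pi(H,H')\subseteq H\,\Pi(1,0)+H'\,\Pi(0,1).
\]
The reverse inclusion is clear. The lemma now follows from Minkowski's theorem
that the volume of $HP+H'P'$, for polytopes $P$ and $P'$, is a polynomial in
$H,H'\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-int}(ii)]
Rotate so that $n+1\in\cY$. Then $\cX$ consists of at least two maximal
intervals, which we call blocks. Fix rational values of the parameters of $\cY$
satisfying \eqref{e-bal} and \eqref{e-range}. Such values are dense in a real
open set. So it is enough to show that, for these values, $I(\bc)$ is regular and
equal to zero at generic values of the remaining parameters.

Let $\ba=(c_k)_{k\in\cX}$ range over all of $\mathbb C^N$, and put
$\delta=A_n=\sum_{k\in\cX}c_k-M+2$. Thus \eqref{e-bal} is the hyperplane
$\delta=0$. Choose a positive integer $L$ with all $L\gamma_k\in\mathbb Z$, and
define
\[
Q=\sum_{k\in\cX}p_k^L,\qquad
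I^*(\ba)=\int_\Delta Q^{\delta/L}\prod_{k<l}(z_l-z_k)^{s_{kl}}.
\]
By \eqref{e-deg} the integrand is homogeneous of degree $-n$. Let the entries of
$\ba$ be real and less than $-1$, with $\delta<0$. We apply \eqref{e-polar} with
$\varphi=Q^{1/L}$ and $\psi(r)=r^{-\delta}e^{-r^L}$, and then \eqref{e-key}.
This gives
\begin{equation}\label{e-star}
\Gamma(-\delta/L)\,I^*(\ba)=C_0\int_C\prod_{k\in\cX}
(h_k+h_{k+1})^{-c_k-1}e^{-(h_k+h_{k+1})^L}\,d\bh,
\end{equation}
where $C_0>0$ does not depend on $\ba$.

Integrate first over the $h_j$ for which $j$ is a $\cY$-gap. By Lemma
\ref{l-poly} this produces a polynomial in the other $h_j$. Each of those ranges
freely over $\RR_{>0}$ and is adjacent to exactly one block. So the right-hand
side of \eqref{e-star} converges, and it is a finite linear combination of
products, over the blocks $T$, of integrals of the form
\[
\int(\text{a monomial})\prod_{k\in T}
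(h_k+h_{k+1})^{-c_k-1}e^{-(h_k+h_{k+1})^L}.
\]
In polar coordinates, such an integral is a gamma function times an integral
covered by Lemma \ref{l-em}. It therefore continues meromorphically, with poles
on hyperplanes that involve only the $c_k$ with $k\in T$. Since there are at
least two blocks, none of these hyperplanes is $\delta=0$. But
$\Gamma(-\delta/L)$ has a pole there. Hence the continuation of $I^*$ vanishes at
the generic points of $\delta=0$.

It remains to identify $I^*$ with $I$ on this hyperplane. We have $Q=Q_0/Q_1$,
where $Q_1$ is a product of differences $z_l-z_k$, and $Q_0$ is a homogeneous
polynomial in $\bt$ with nonnegative coefficients. Let $F$ be the meromorphic
function obtained by applying Lemma \ref{l-em} to the differences together with
$Q_0$, all with independent exponents. Then $I^*$ is a restriction of $F$, and so
is the integral with independent $s_{kl}$ that defines $I$. Both restrictions are
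to affine subspaces that meet the domain of convergence. So it suffices to show
that no polar hyperplane of $F$ contains all the points with $\delta=0$.

For the integrand of $I^*$, the forms in Lemma \ref{l-em} are
\[
L_v=-\sum_{k\in\cX}c_k\,v(p_k)+\delta\min_{k\in\cX}v(p_k)+\text{constant}.
\]
If $L_v$ is constant on $\delta=0$, then all the $v(p_k)$ are equal. In that case
$L_v$ is constant on all of $\mathbb C^N$, and the constant is positive because
$I^*$ converges for some $\ba$. Thus $F$ is regular at the generic points of
$\delta=0$, and $I=I^*=0$ there.
\end{proof}

\section{Concluding Remark}

All our results are at $q=1$. We have not found a $q$-analog of Theorem
\ref{t-main}, so it contains neither the Zeilberger--Bressoud theorem nor the
first layer formulas of \cite{lxz}. The difficulty is to decide how the pole of
order $1+a_ib_r$ should split. Also, Corollary \ref{c-selberg} meets Theorem
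\ref{t-selberg} only at $\gamma=1/N$. The condition on the sum of the $a_i$ is
what makes \eqref{e-key} invariant under scaling, and our method does not remove
it. On the other hand, \eqref{e-key} is an identity between measures, so it
applies equally when the integrand is multiplied by a function of the periods.

\end{document}
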